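\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Goldbach's problem for even partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P83, 11B13, 11F33.}
\keywords{Partition function, parity, additive bases, dissections}

\begin{abstract}
We show that every integer $N\geq 18$ is a sum of three integers $n$ for which the partition number $p(n)$ is even, and that almost every positive integer is a sum of two. These results are unconditional, although it is not known that $p(n)$ is even for a positive proportion of $n$. For odd partition numbers, we show that seven summands suffice for all large $N$.
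\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ counts the ways of writing $n$ as a sum of positive integers, without regard to order. Its generating function is
\begin{equation*}
P(q):=\sum_{n\geq 0}p(n)q^n=\frac{1}{J_1},\qquad\text{where}\qquad J_m:=\prod_{k\geq 1}(1-q^{mk}).
\end{equation*}
According to the parity of $p(n)$, the non-negative integers fall into the two sets
\begin{align*}
\E&:=\{n: p(n)\text{ is even}\}=\{2,8,9,10,11,15,19,21,22,25,\dots\},\\
\Od&:=\{n: p(n)\text{ is odd}\}=\{0,1,3,4,5,6,7,12,13,14,\dots\}.
\end{align*}
Following the computations of Parkin and Shanks \cite{PS}, one expects that both sets have density $1/2$ and, more generally, that each pattern of $k$ consecutive parities has frequency $2^{-k}$.

Much less has been proved. Kolberg \cite{Ko2} showed that $\E$ and $\Od$ are infinite. Every arithmetic progression meets $\E$, by a theorem of Ono \cite{On1}, and meets $\Od$, by a theorem of Radu \cite{Ra}. For a long time the best lower bounds for the counting functions were of size $X^{1/2+o(1)}$ \cite{BGS,BN,NRS,OS}. Recently, Wang \cite{Wa} proved that each set has
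\begin{equation}\label{wang}
\gg \frac{X^{3/4}}{\log X\,\log\log X}
\end{equation}
elements up to $X$, and Ono \cite{On2} constructed an explicit infinite sequence in each. It remains open whether both sets have positive lower density.

Here we take up the analogue of Goldbach's problem. The conjecture on patterns predicts that almost all $N$ lie in $\E+\E$. Indeed, for distinct $e_1,\dots,e_k\in\E$, it says that the numbers $N-e_i$ all lie in $\Od$ with frequency $2^{-k}$. If in addition $\E$ has density $1/2$, then $N-\E$ meets $\E+\E$ for all large $N$, so that every large integer is a sum of three elements of $\E$.

To our knowledge, it has not previously been shown that any bounded number of summands suffices, either for $\E$ or for $\Od$. The results above do not imply this. For example, the set of $n\geq 2$ for which $n\sqrt2$ is within $1/\log n$ of an integer has far more elements than \eqref{wang} and meets every progression, but it is not an additive basis of any order.

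Our main results establish both predictions for $\E$. The first is a complete solution of the ternary problem.

\begin{theorem}\label{ternary}
A positive integer $N$ can be written as $N=n_1+n_2+n_3$ with $p(n_1)$, $p(n_2)$ and $p(n_3)$ all even if and only if $N\geq 18$ or $N\in\{6,12,13,14,15\}$.
\end{theorem}

\begin{theorem}\label{binary}
The positive integers which cannot be written as $n_1+n_2$ with $p(n_1)$ and $p(n_2)$ both even form a set of density zero.
\end{theorem}

For the odd values we obtain a weaker statement.

\begin{theorem}\label{odd}
Every sufficiently large integer is a sum of seven elements of $\Od$.
\end{theorem}

\begin{remark}
We expect that every $N\geq16$ lies in $\E+\E$, but we are unable to prove this. We also do not know whether Theorem \ref{binary} holds for $\Od$, and our results do not improve \eqref{wang}.
\end{remark}

The proofs rest on the following observation. Dissect $P(q)$ according to the residue of the exponent modulo a power of $2$. When two \emph{different} pieces are multiplied, the pole of the underlying modular form disappears modulo $2$, and so almost all coefficients of the product are even. On the other hand, if $N\notin\E+\E$, then the parity of the $N$th coefficient is determined by the counting functions of $\E$ in two residue classes. Comparing these counts for nearby values of $N$ leads to a contradiction. For the $2$-dissection the product is explicit, which makes the proof of Theorem \ref{ternary} elementary.

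Section 2 contains the results that we quote, two facts about products of dissections, and the congruence which links these products to $\E+\E$. Theorems \ref{ternary} and \ref{binary} are proved in Section 3. We turn to the odd values and Theorem \ref{odd} in Section 4.

\section{Preliminaries}

Congruences between series are understood coefficientwise, and intervals are intervals of integers. We have $J_m^2\equiv J_{2m}\pmod 2$, and the classical identities of Euler and Jacobi give
\begin{equation}\label{EJ}
J_1\equiv\sum_{\substack{a\geq1\\(a,6)=1}}q^{(a^2-1)/24},\qquad
J_1^3\equiv\sum_{\substack{b\geq1\\ b\text{ odd}}}q^{(b^2-1)/8}\pmod 2.
\end{equation}
From $P(q)\equiv J_1^3P(q^4)\pmod 2$ we obtain MacMahon's recurrence \cite{Ma}
\begin{equation}\label{mac}
p(n)\equiv\sum_{k\geq0}p\left(\frac{n-k(k+1)/2}{4}\right)\pmod 2,
\end{equation}
where $p(x):=0$ unless $x$ is a non-negative integer.

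The next two results are needed only for Theorem \ref{binary}. They are due to Ono \cite{On1} and Serre \cite[Th\'eor\`eme 4.7]{Se}, respectively. As usual, $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane.

\begin{lemma}\label{ono}
Every arithmetic progression contains an element of $\E$.
\end{lemma}

\begin{lemma}\label{serre}
Let $\sum_{n\geq0}a(n)q^{n/w}$ be a holomorphic modular form of positive integral weight on a congruence subgroup, with integer coefficients. Then the set of $n$ for which $a(n)$ is odd has density zero.
\end{lemma}

Serre's theorem concerns forms with character on $\Gamma_0(M)$, with algebraic integer coefficients and an arbitrary modulus. To deduce Lemma \ref{serre}, rescale $\tau$ to obtain a form on some $\Gamma_1(M)$, decompose it according to characters and clear denominators.

From now on, $u\geq2$ denotes a power of $2$. For $x\in\mathbb Z$, put
\begin{equation*}
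P_{x,u}(q):=\sum_{\substack{n\geq0\\ n\equiv x\ (\mathrm{mod}\ u)}}p(n)q^n
\qquad\text{and}\qquad
c_u(x,N):=\sum_{\substack{0\leq m\leq N\\ m\equiv x\ (\mathrm{mod}\ u)}}p(m)p(N-m).
\end{equation*}
If $x+y\equiv N\pmod u$, then $c_u(x,N)$ is the coefficient of $q^N$ in $P_{x,u}P_{y,u}$.

We first treat $u=2$. Identities for such products go back to Kolberg \cite{Ko1}, and the logarithmic derivative is a familiar tool in parity questions \cite{BYZ}, so we claim no novelty for this case.

\begin{lemma}\label{two}
Let $M$ be odd and positive. Then
\begin{equation}\label{twoeq}
c_2(1,M)\equiv\#\{a,b\geq 1: (a,6)=1,\ b\text{ odd},\ 8a^2+3b^2=12M-1\}\pmod 2.
\end{equation}
In particular, $c_2(1,M)$ is even if $12M-1$ is divisible by $13$ but not by $13^2$.
\end{lemma}

\begin{proof}
We work modulo $2$. Let $S:=qP'/P=\sum_{n\geq1}\sigma(n)q^n$, where $\sigma(n)$ is the sum of the divisors of $n$. Then $P_{1,2}\equiv qP'=PS$ and $P_{0,2}\equiv P(1+S)$. Now $\sigma(2n)\equiv\sigma(n)$, and for odd $n$ the number $\sigma(n)$ is odd exactly when $n$ is a square. Hence \eqref{EJ} gives
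\begin{equation*}
S+S^2\equiv\sum_{\substack{b\geq1\\ b\text{ odd}}}q^{b^2}\equiv qJ_8^3\equiv qJ_1^{24}.
\end{equation*}
Therefore $P_{0,2}P_{1,2}\equiv qJ_1^{22}\equiv qJ_{16}J_2^3$, and \eqref{twoeq} follows from \eqref{EJ}.

If $13$ divides $8a^2+3b^2$, then $(3b)^2\equiv2a^2\pmod{13}$. As $2$ is not a square modulo $13$, both $a$ and $b$ are multiples of $13$. This proves the last assertion.
\end{proof}

For general $u$ we have the following substitute. The device of removing poles with an eta-quotient congruent to $1$ is taken from work of Ahlgren and Ono \cite{AO} and Treneer \cite{Tr}.

\begin{proposition}\label{lacunary}
For each $u$ there is a set $\Z_u$ of density zero such that $c_u(x,N)$ is even whenever $N\notin\Z_u$ and $2x\not\equiv N\pmod u$.
\end{proposition}

\begin{proof}
There are finitely many pairs of classes $x\not\equiv y\pmod u$. So it suffices to show, for one such pair, that almost all coefficients of $P_{x,u}P_{y,u}$ are even.

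Let $\eta(\tau):=q^{1/24}J_1$ and
\begin{equation}\label{gdef}
g(\tau):=\eta(\tau)^{-8}=\sum_n\alpha(n)q^{n/3}=q^{-1/3}+8q^{2/3}+\cdots.
\end{equation}
In weight $-4$ we have $g|\gamma=\chi(\gamma)g$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$, where $\chi$ is a character which is trivial on $\Gamma(3)$. Put $U:=8u$, $\zeta:=e^{2\pi i/U}$ and $T_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For $\beta\in\mathbb Z$, orthogonality gives
\begin{equation}\label{orth}
g_\beta:=\sum_{n\equiv\beta\ (\mathrm{mod}\ U)}\alpha(n)q^{n/3}=\frac1U\sum_{k=0}^{U-1}\zeta^{-\beta k}\,g|T_{3k/U}.
\end{equation}
Take $\beta=24x-1$ and $\beta'=24y-1$, which are distinct modulo $U$. Since $g\equiv q^{-1/3}P(q^8)\pmod2$, we have
\begin{equation}\label{Gcong}
G:=g_\beta g_{\beta'}\equiv q^{-2/3}P_{x,u}(q^8)P_{y,u}(q^8)\pmod 2.
\end{equation}

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(U^2)$ and $t=3k/U$. The matrix
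\begin{equation*}
T_t\,\gamma\,T_{-d^2t}=\begin{pmatrix}a+ct&b-bcdt-cd^2t^2\\ c&d-cd^2t\end{pmatrix}
\end{equation*}
is integral and congruent to $\gamma$ modulo $3$. Thus $g|T_t\gamma=\chi(\gamma)\,g|T_{d^2t}$. As $ad\equiv1\pmod U$, it follows from \eqref{orth} that
\begin{equation}\label{Gtrans}
G|\gamma=\chi(\gamma)^2\,g_{a^2\beta}\,g_{a^2\beta'}.
\end{equation}
By \eqref{orth} and \eqref{Gtrans}, $G$ is a weakly holomorphic modular form of weight $-8$ on $\Gamma(3U^2)$. The classes $a^2\beta$ and $a^2\beta'$ are distinct modulo $U$. So by \eqref{gdef} one of the two series on the right of \eqref{Gtrans} is $O(q^{2/3})$, while the other is $O(q^{-1/3})$. Hence $G$ vanishes at every cusp $a/c$ with $U^2\mid c$.

To deal with the other cusps, consider
\begin{equation*}
A(\tau):=\frac{\eta(\tau)^{24U^2}}{\eta(U^2\tau)^{24}}\equiv1\pmod2,
\end{equation*}
a modular form of weight $12(U^2-1)$ on $\Gamma_0(U^2)$. If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ has lower left entry $c$, then the leading exponent of $q$ in $A|\gamma$ is $U^2-(c,U^2)^2/U^2$. This is zero when $U^2\mid c$ and positive otherwise. For a large integer $K$, the form $GA^K$ is therefore holomorphic at all cusps. It has integer coefficients and is congruent to $G$ modulo $2$, so the result follows from \eqref{Gcong} and Lemma \ref{serre}.
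\end{proof}

We now connect these products with Goldbach's problem. Let $\B$ be the set of positive integers which are not in $\E+\E$. Let $\varepsilon:\mathbb Z\to\{0,1\}$ be the indicator function of $\E$, and set
\begin{equation*}
s_u(x):=\sum_{k\geq0}\varepsilon(x-ku).
\end{equation*}

\begin{proposition}\label{key}
Let $N\in\B$ with $N\geq u$, and let $x,y\in(N-u,N]$ satisfy $x+y\equiv N\pmod u$. Then
\begin{equation*}
c_u(x,N)\equiv\left\lfloor\frac xu\right\rfloor+1+s_u(x)+s_u(y)\pmod2.
\end{equation*}
\end{proposition}

\begin{proof}
For $0\leq m\leq N$ we have $\varepsilon(m)\varepsilon(N-m)=0$, since $N\in\B$. Hence
\begin{equation*}
p(m)p(N-m)\equiv(1+\varepsilon(m))(1+\varepsilon(N-m))=1+\varepsilon(m)+\varepsilon(N-m)\pmod2.
\end{equation*}
Sum this over the $\lfloor x/u\rfloor+1$ integers $m\in[0,N]$ congruent to $x$ modulo $u$, noting that $N-m$ then runs through the integers in $[0,N]$ congruent to $y$.
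\end{proof}

\section{Proofs of Theorems \ref{ternary} and \ref{binary}}

The proof of Theorem \ref{ternary} uses a small amount of numerical information, which can be checked by hand.

\begin{lemma}\label{data}
\leavevmode
\begin{itemize}
\item[(i)] Each residue class modulo $52$ contains two elements of $\E\cap[19,485]$.
\item[(ii)] Every integer in $[16,496]$ lies in $\E+\E$.
\end{itemize}
\end{lemma}

\begin{proof}
The recurrence \eqref{mac} shows that $p(e)$ is even for each entry $e$ of the following table. The rows give $e$ modulo $13$ and the columns give $e$ modulo $4$, so this proves (i).
\begin{equation*}
\begin{array}{r|cccc}
 &0&1&2&3\\ \hline
0&260,\,364&65,\,117&26,\,78&247,\,351\\
1&40,\,248&365,\,469&66,\,170&27,\,79\\
2&28,\,80&197,\,353&106,\,158&171,\,327\\
3&120,\,224&133,\,341&42,\,94&55,\,315\\
4&108,\,160&329,\,485&30,\,290&147,\,303\\
5&96,\,200&57,\,109&70,\,122&31,\,135\\
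6&84,\,136&45,\,97&58,\,110&19,\,175\\
7&124,\,176&137,\,241&46,\,98&59,\,163\\
8&112,\,268&21,\,125&34,\,86&47,\,151\\
9&100,\,256&113,\,217&22,\,74&191,\,243\\
10&348,\,400&101,\,205&62,\,322&75,\,179\\
11&128,\,180&141,\,245&50,\,154&167,\,271\\
12&64,\,116&25,\,129&142,\,246&103,\,207
\end{array}
\end{equation*}

For (ii), let $\mathcal S\subset\E$ consist of these entries together with $2$, $8$, $9$, $10$, $11$ and $15$. It contains the intervals $[8,11]$, $[25,28]$ and $[245,248]$. The translates of these three intervals by elements of $\mathcal S$ cover $[16,496]$, apart from integers in the following list. Each of these is displayed as a sum of two elements of $\mathcal S$.
\begin{gather*}
21+191,\quad 45+[175,176],\quad 22+207,\quad 191+[45,47],\quad 22+217,\quad 40+200,\\
34+207,\quad 22+224,\quad 365+[64,66],\quad 353+[79,80],\quad 34+400,\quad 70+365,\\
40+400,\quad 100+341,\quad 84+365,\quad 348+[108,110],\quad 351+[108,110],\\
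66+400,\quad 103+[364,365],\quad 365+[108,110],\quad 112+364,\\
365+[116,117],\quad 348+[135,137].\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
The sums of three elements of $\E$ which are less than $18$ are $2+2+e$ with $e\in\{2,8,9,10,11\}$. If $18\leq N\leq498$, then $N-2\in\E+\E$ by Lemma \ref{data} (ii). So suppose that $N\geq499$ is not a sum of three elements of $\E$. Then
\begin{equation}\label{inB}
N-e\in\B\qquad\text{for all } e\in\E\cap[19,485],
\end{equation}
and, by Lemma \ref{data} (ii),
\begin{equation}\label{gap}
\E\cap[N-496,N-16]=\emptyset.
\end{equation}

Let $r\in\{1,3\}$. The conditions $N-e\equiv r\pmod4$ and $12(N-e)\equiv1\pmod{13}$ define one class of $e$ modulo $52$. By Lemma \ref{data} (i), this class contains two elements $e$ of $\E\cap[19,485]$. Their difference is $52k$ with $0<k<13$, so for at least one of them $12(N-e)-1$ is not divisible by $13^2$. Choose such an $e$ and put $M_r:=N-e$.

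By Lemma \ref{two}, $c_2(1,M_r)$ is even. In view of \eqref{inB}, we may apply Proposition \ref{key} to $M_r$ with $u=2$, $x=M_r$ and $y=M_r-1$. We find that
\begin{equation*}
\#(\E\cap[0,M_r])=s_2(M_r)+s_2(M_r-1)\equiv\frac{M_r+1}{2}\pmod2.
\end{equation*}
Thus $\#(\E\cap[0,M_1])$ is odd and $\#(\E\cap[0,M_3])$ is even. But $M_1$ and $M_3$ both lie in the interval in \eqref{gap}, so these two numbers are equal. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
We will show that for each positive multiple $d$ of $4$, the set
\begin{equation*}
\B_d:=\{N: N\in\B\text{ and }N-d\in\B\}
\end{equation*}
has density zero. This is enough. After $\B_4,\B_8,\dots,\B_{4K}$ are removed from $\B$, any two remaining elements in the same class modulo $4$ differ by more than $4K$. So $\B$ has upper density at most $1/K$ for every $K$.

We may enlarge the set $\Z_u$ of Proposition \ref{lacunary} so that it contains $[0,u)$. Propositions \ref{lacunary} and \ref{key} then show that for $N\in\B\setminus\Z_u$ we have
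\begin{equation}\label{reflect}
s_u(x)+s_u(y)\equiv\left\lfloor\frac xu\right\rfloor+1\pmod2
\end{equation}
for all distinct $x,y\in(N-u,N]$ with $x+y\equiv N\pmod u$.

Fix $d$, and let $v\geq4$ be the largest power of $2$ dividing $d$. By Lemma \ref{ono}, there is an $L\geq d$ such that $\E\cap[0,L)$ meets every class modulo $d$. Let $u>L$ be any power of $2$, and let $\mathcal C$ be the set of $N\in\B_d$ such that neither $N$ nor $N-d$ lies in $\Z_u\cup\Z_v$. Then $\B_d\setminus\mathcal C$ has density zero. We record two properties of the elements $N$ of $\mathcal C$, using \eqref{reflect} first for $v$ and then for $u$.

The first property is that
\begin{equation}\label{meets}
\E\cap(N-d,N]\neq\emptyset.
\end{equation}
Since $v\geq4$, there are distinct $x,y\in(N-v,N]$ with $x+y\equiv N\pmod v$. We may apply \eqref{reflect}, with $v$ in place of $u$, both to $(N,x,y)$ and to $(N-d,x-d,y-d)$. If \eqref{meets} failed, then $s_v(x)=s_v(x-d)$ and $s_v(y)=s_v(y-d)$, so the two left-hand sides would agree. The right-hand sides differ by the odd number $d/v$, and so \eqref{meets} holds.

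The second property is that
\begin{equation}\label{shift}
s_u(x)\equiv s_u(x-d)\pmod2
\end{equation}
for every $x\in(N-u,N]$ such that
\begin{equation}\label{avoid}
x\not\equiv0,1,\dots,d-1\pmod u\qquad\text{and}\qquad 2x\not\equiv N,\,N+d\pmod u.
\end{equation}
To see this, let $y\in(N-u,N]$ satisfy $x+y\equiv N\pmod u$. Then $N-y$ is the least non-negative residue of $x$ modulo $u$, so the first condition in \eqref{avoid} gives $y\leq N-d$. Hence $y$ and $x-d$ both lie in $(N-d-u,N-d]$. The second condition shows that $y\neq x$ and $y\neq x-d$. Applying \eqref{reflect} to $(N,y,x)$ and to $(N-d,y,x-d)$ and subtracting, we obtain \eqref{shift}.

Now fix $N\in\mathcal C$ and suppose that $N'\in\mathcal C$ satisfies $N+L\leq N'\leq N+u$. We claim that some $x\in(N'-L,N']$ satisfies
\begin{equation}\label{special}
x\equiv0,1,\dots,d-1\pmod u\qquad\text{or}\qquad 2x\equiv N,\,N+d,\,N',\,N'+d\pmod u.
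\end{equation}
Suppose not, and let $x\in(N'-L,N']$. Then $x\in(N'-u,N']$ and $x-u\in(N-u,N]$. Thus \eqref{shift} holds at $x$, by way of $N'$, and at $x-u$, by way of $N$. Consequently
\begin{equation*}
\varepsilon(x)=s_u(x)-s_u(x-u)\equiv s_u(x-d)-s_u(x-d-u)=\varepsilon(x-d)\pmod2.
\end{equation*}
So $\varepsilon$ has period $d$ on $(N'-L-d,N']$. Since $N'\in\B$, we have $\varepsilon(N'-e)=0$ for every $e\in\E$. By the choice of $L$, it follows that $\varepsilon$ vanishes on the whole interval. This contradicts \eqref{meets} for $N'$ and proves the claim.

Write $x=N'-i$ with $0\leq i<L$. The first alternative in \eqref{special} confines $N'$ to at most $2L$ classes modulo $u$. The congruences $2x\equiv N,N+d$ allow at most $4L$ classes, and the congruences $2x\equiv N',N'+d$ allow at most $2L$. Including the $L$ integers in $[N,N+L)$, we see that $[N,N+u]$ contains at most $9L$ elements of $\mathcal C$. As this holds for every $N\in\mathcal C$, the upper density of $\mathcal C$, and hence that of $\B_d$, is at most $9L/u$. Since $L$ depends only on $d$, we may let $u\to\infty$ to complete the proof.
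\end{proof}

\section{Odd partition numbers}

Proposition \ref{key} has no useful counterpart for $\Od$, since $c_u(x,N)$ is simply even when $N\notin\Od+\Od$. We work instead with the odd coefficients in Lemma \ref{two}. These are the odd coefficients of $\eta(24\tau)^{11}$, which also enter Wang's proof of \eqref{wang}.

Up to finitely many exceptions, the primes represented by a primitive positive definite binary quadratic form are those with a given Frobenius class in a ring class field \cite[\S9]{Co}. Kane's extension of Vinogradov's three primes theorem to Chebotarev classes \cite{Ka} therefore has the following special case.

\begin{lemma}\label{kane}
Let $Q$ be a primitive positive definite integral binary quadratic form, and let $\ell_0$ be an odd prime which is represented by $Q$ and does not divide its discriminant. Then there is a positive integer $D$ such that every sufficiently large integer congruent to $3\ell_0$ modulo $D$ is a sum of three primes represented by $Q$.
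\end{lemma}

\begin{proof}[Proof of Theorem \ref{odd}]
Consider the form
\begin{equation*}
Q(b,c):=11b^2+32bc+32c^2=8(b+2c)^2+3b^2
\end{equation*}
of discriminant $-384$. If a prime $\ell$ is represented by $Q$, then $\ell=8a^2+3b^2$ with $a,b\geq1$, $b$ odd and $(a,6)=1$. In particular, $\ell\equiv11\pmod{24}$. By a classical result of Euler, a prime has at most one representation as $8a^2+3b^2$ in positive integers. So \eqref{twoeq} shows that $c_2(1,(\ell+1)/12)$ is odd. At least one term of this sum is then odd, and hence
\begin{equation}\label{primes}
\frac{\ell+1}{12}\in\Od+\Od.
\end{equation}

Apply Lemma \ref{kane} with $\ell_0=11$. If $M\equiv3\pmod D$ is large, then $12M-3\equiv33\pmod D$, so that $12M-3=\ell_1+\ell_2+\ell_3$ for primes $\ell_i$ represented by $Q$. By \eqref{primes},
\begin{equation*}
M=\frac{\ell_1+1}{12}+\frac{\ell_2+1}{12}+\frac{\ell_3+1}{12}
\end{equation*}
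is a sum of six elements of $\Od$. Finally, $\Od$ meets every arithmetic progression \cite{Ra}, so we may fix one element of $\Od$ in each class modulo $D$. Every large integer is the sum of one of these elements and a large $M\equiv3\pmod D$, and the theorem follows.
\end{proof}

\end{document}
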